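\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{ugt}{Unique Games Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\CUG}{CUG}

\title{The threshold for Count Unique Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Count Unique Games asks whether an $n$-vertex Unique Games instance with $k$ colors has at least $(fk)^n$ colorings of value at least $1-\eps$, or has none of value above $\delta$. Coulson, Davies, Kolla, Patel and Regts solved it on $\Delta$-regular instances for $f\ge k^{\eps+\delta-1/2}$ and for $f\ge k^{2\eps+2\delta-1}$, in two regimes of $k$ and $\Delta$, and asked where it becomes as hard as Unique Games. We locate this threshold to within a factor of $4$ when $k$ and $\Delta/\log k$ are large. For an explicit constant $c=c(\eps,\delta)$, we give a deterministic polynomial-time algorithm for $f\ge 4ck^{\eps-1}$, and we deduce from the recent Unique Games Theorem that the problem is NP-hard for $f\le ck^{\eps-1}$. For smaller degrees the threshold is $k^{\eps-1+\Theta(1/\Delta)}$, up to constant factors. We also show that in the ranges covered by the earlier algorithms only one case of the promise can occur.
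\end{abstract}

\section{Introduction}

The Unique Games Conjecture of Khot~\cite{Khot} has guided the study of approximation algorithms since 2002, and OpenAI~\cite{OpenAI} recently released a proof of it. One can now ask how much must be added to the promise of the Unique Games problem to make it tractable. Coulson, Davies, Kolla, Patel and Regts~\cite{CDKPR} proposed adding the assumption that good solutions are plentiful. We determine how plentiful they must be. We begin with the definitions.

\begin{definition}
A \emph{Unique Games instance} $G$ consists of a graph $(V,E)$ on $n$ vertices, a number $k$ of colors, and permutations $\pi_{uv}=\pi_{vu}^{-1}$ of $[k]$ for the edges $uv$. A coloring $\sigma\colon V\to[k]$ \emph{satisfies} $uv$ if $\sigma_v=\pi_{uv}(\sigma_u)$. Its \emph{value} is the fraction of edges it satisfies, and $\val(G)$ is the largest value of a coloring. Graphs are simple unless we say otherwise, and logarithms are natural.
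\end{definition}

\begin{ugt}[{\cite[Theorem 1.1]{OpenAI}}]
For all $\eps,\delta\in(0,1/2)$ there is $k$ such that it is NP-hard to distinguish $\val(G)\ge1-\eps$ from $\val(G)\le\delta$ for instances with $k$ colors.
\end{ugt}

\noindent This result is at present a preprint with an accompanying formalization. We use it only for our NP-hardness statements, which may instead be read as conditional on Khot's conjecture.

\begin{definition}[\cite{CDKPR}]
Let $\eps,\delta>0$ with $1-\eps>\delta$. In the promise problem \emph{Count Unique Games}, $\CUG(f,k,\eps,\delta)$, an instance is a \emph{yes-instance} if at least $(fk)^n$ colorings have value at least $1-\eps$, and a \emph{no-instance} if $\val(G)\le\delta$.
\end{definition}

The problem is Unique Games at $f=1/k$, and it gets easier as $f$ grows. The two main theorems of~\cite{CDKPR} solve it on $\Delta$-regular instances when
\begin{equation}\label{eq:old}
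\begin{aligned}
&f\ge k^{\eps+\delta-1/2}, &&k\ge3,\quad \Delta\ge\Delta_0(\eps,\delta,k),\qquad\text{or}\\
&f\ge k^{2\eps+2\delta-1}, &&\log k\ge\Delta^{3/2}\log\Delta,\quad \Delta\ge\Delta_0(\eps,\delta).
\end{aligned}
\end{equation}
That paper also observes that reaching $f=k^{\eps/3-1}$ would solve Unique Games itself, and it leaves the threshold as an open problem.

To state our results, let $\gamma(\lambda)=\Pr[g^2\ge\lambda]$ for a standard Gaussian $g$. This is a decreasing bijection from $[0,\infty)$ to $(0,1]$. Put
\[
c_+=\exp\Bigl(-(1-\eps)\,\gamma^{-1}\Bigl(\frac{2\delta}{1-\eps+\delta}\Bigr)\Bigr),\qquad
c_-=\exp\Bigl(-(1-\eps)\,\gamma^{-1}\Bigl(\frac{\delta}{1-\eps}\Bigr)\Bigr).
\]

\begin{theorem}\label{thm:alg}
For $\eps,\delta,\eta>0$ with $1-\eps>\delta$ there are $k_0,\Delta_0$ such that the following holds for all $k\ge k_0$ and $\Delta\ge\Delta_0$. If
\[
f\ge(1+\eta)\,c_+\,k^{\eps-1+8/\Delta},
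\]
then a deterministic algorithm solves $\CUG(f,k,\eps,\delta)$ on $\Delta$-regular instances in time $(nk)^{O(1)}$.
\end{theorem}

\begin{theorem}\label{thm:hard}
For $\eps,\delta>0$ with $1-\eps>\delta$ and $\eta\in(0,1)$ there are $k_0,\Delta_0$ such that the following holds for all $k\ge k_0$ and $\Delta\ge\Delta_0$. If
\[
0<f\le(1-\eta)\,c_-\,k^{\eps-1},
\]
then $\CUG(f,k,\eps,\delta)$ is NP-hard on $\Delta$-regular instances.
\end{theorem}

The function $\gamma(\lambda)e^{\lambda/2}$ is decreasing, being a multiple of the Mills ratio at $\sqrt\lambda$. Hence $\gamma^{-1}(s)-\gamma^{-1}(s')\le2\log(s'/s)$ for $s\le s'$, and so $1<c_+/c_-<4^{1-\eps}$. Taking $\eta$ small and $c=(1-\eta)c_-$ gives the following.

\begin{corollary}
For $\eps,\delta>0$ with $1-\eps>\delta$ there are $c,C,k_0>0$ such that, for $k\ge k_0$ and $\Delta\ge C\log k$, the problem $\CUG(f,k,\eps,\delta)$ on $\Delta$-regular instances is NP-hard if $f\le ck^{\eps-1}$ and is in P if $f\ge4ck^{\eps-1}$.
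\end{corollary}

Both $c_+$ and $c_-$ are within absolute constant factors of $(\delta^2\log(e/\delta))^{1-\eps}$. As an example, take $\eps=\delta=0.1$. The bounds in~\eqref{eq:old} are $k^{-0.3}$ and $k^{-0.6}$, while the threshold lies between $0.10\,k^{-0.9}$ and $0.23\,k^{-0.9}$ for large $k$ and $\Delta/\log k$. The term of order $1/\Delta$ in the exponent of Theorem~\ref{thm:alg} is necessary; see Proposition~\ref{prop:degree}.

Our third result covers every $k\ge3$. It shows that yes-instances cease to exist once $f$ is slightly larger.

\begin{theorem}\label{thm:empty}
Let $\eps\in(0,1)$ and $\eta>0$. There is no $\Delta$-regular yes-instance in either of the following cases.
\begin{enumerate}
\item[(a)] $k\ge3$, $\Delta\ge\Delta_0(k,\eta)$ and $f\ge(1+\eta)e^{-\kappa(1-\eps-1/k)}$, where $\kappa=\frac{k-1}{k-2}\log(k-1)$.
\item[(b)] $k\ge k_0(\eps,\eta)$, $\Delta\ge\Delta_0(\eps,\eta)$ and $f\ge(1+\eta)k^{\eps-1+8/\Delta}$.
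\end{enumerate}
\end{theorem}

Compare this with~\eqref{eq:old}. If $\delta<1/k$ there are no no-instances, because a random coloring has expected value $1/k$. If $\delta\ge1/k$, then $\kappa\ge\log k$ gives $e^{-\kappa(1-\eps-1/k)}\le k^{\eps+\delta-1}$. Part~(a) therefore improves the first bound in~\eqref{eq:old} by a factor of $\sqrt k/(1+\eta)$ or more, for every $k\ge3$. Part~(b) contains the second range in~\eqref{eq:old} once $\Delta$ is large. So for large $\Delta$, both ranges are solved by an algorithm that does not read its input.

Theorem~\ref{thm:alg} goes beyond this trivial region. Since $c_+<1$, it applies to values $f<k^{\eps-1}$ when $\Delta/\log k$ is large. For such $f$ both cases of the promise occur, as the construction in the proof of Theorem~\ref{thm:hard} shows.

The main new idea is a structure theorem. There is an obvious source of $k^{\eps n}$ good colorings: satisfy all constraints on a $1-\eps$ fraction of the graph and color the rest arbitrarily. We prove that any instance with nearly this many good colorings is close to having this form. More precisely, a deficit of $L$ in the entropy per vertex permits only about an $L/\log k$ fraction of the constraints to fail on the colored part. Semidefinite programming works at exactly this error rate, and tracking $L$ through the rounding gives $c_+$.

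\subsection{Paper organization}

Section~\ref{sec:solve} states three technical results and derives Theorems~\ref{thm:alg} and~\ref{thm:hard} from them. Section~\ref{sec:entropy} proves the structure theorem and Theorem~\ref{thm:empty}. Section~\ref{sec:round} analyzes the rounding, and Section~\ref{sec:hard} constructs hard regular instances, with some details deferred to Appendix~\ref{app}. Section~\ref{sec:conc} discusses the role of the degree and the remaining factor of $4$.

\subsection{Related work}

The algorithms of~\cite{CDKPR} approximate a partition function that generalizes the ferromagnetic Potts model. For the Potts model itself, Carlson, Davies, Fraiman, Kolla, Potukuchi and Yap~\cite{CDFKPY} extended them to much smaller $k$, with edge weight up to $k^{(2-o(1))/\Delta}$. Even at edge weight $k^{2/\Delta}$, however, the reduction in~\cite[Lemma 1]{CDKPR} needs $f>k^{\eps+\delta-1}$. We know of no later improvement to~\eqref{eq:old}.

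For ordinary Unique Games, the rounding of Charikar, Makarychev and Makarychev~\cite{CMM} nearly matches the hardness result of Khot, Kindler, Mossel and O'Donnell~\cite{KKMO}, which relies on the theorem of Mossel, O'Donnell and Oleszkiewicz~\cite{MOO}. We use that hardness result as a black box. Our rounding procedure is a form of the one in~\cite{CMM} and of the orthogonal separators of~\cite{ChMM}. The function $y/(2-y)$ in its analysis goes back to Kleinberg and Tardos~\cite{KT} and appears for Unique Games in~\cite[Lemma 3.9]{KMM}. What we add is an analysis for partial colorings that asymptotically loses at most a factor of $2$ against~\cite{KKMO}. Partial colorings of Unique Games were studied by Raghavendra and Steurer~\cite{RS}.

The structure theorem exposes vertices in a random order, as in Radhakrishnan's proof of Br\'egman's theorem~\cite{Rad}, and predicts colors by the urn rule of Blackwell and MacQueen~\cite{BM}. Theorem~\ref{thm:empty}(a) is a short consequence of results of Sah, Sawhney, Stoner and Zhao~\cite{SSSZ} and of Ellis and Wang~\cite{EW}.

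\section{Solving a Unique Games problem with partial colorings}\label{sec:solve}

Throughout, $\ell=\log k$. A \emph{partial coloring} colors a subset $A\subseteq V$. It satisfies an edge if both ends are in $A$ and the constraint holds. For a random partial coloring of a regular instance, let $M$ be the expectation of $|A|/n$, and let $B$ be the expected fraction of all edges that are satisfied. Regularity gives $B\le M$.

\begin{theorem}\label{thm:structure}
For $\eps\in(0,1)$, $L\in\RR$ and $\xi>0$ there are $k_0,\Delta_0$ such that the following holds for $k\ge k_0$ and $\Delta\ge\Delta_0$. If a $\Delta$-regular instance has at least $(e^{-L}k^{\eps+8/\Delta})^n$ colorings of value at least $1-\eps$, then it has a random partial coloring with
\[
B\ge1-\eps-\xi\qquad\text{and}\qquad \ell\,(M-B)\le L+\xi .
\]
\end{theorem}

We detect such partial colorings with a semidefinite relaxation.

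\begin{definition}
A \emph{vector solution} is a family of vectors $z_{v,i}$, for $v\in V$ and $i\in[k]$, such that
\begin{enumerate}
\item for each $v$, the vectors $z_{v,1},\dots,z_{v,k}$ are pairwise orthogonal and $m_v:=\sum_i\|z_{v,i}\|^2\le1$;
\item $0\le\ip{z_{u,i}}{z_{v,j}}\le\min\{\|z_{u,i}\|^2,\|z_{v,j}\|^2\}$ whenever $uv\in E$ and $j=\pi_{uv}(i)$.
\end{enumerate}
For a vector solution we write
\[
M=\frac1n\sum_{v}m_v,\qquad B=\frac1{|E|}\sum_{uv\in E}\sum_i\ip{z_{u,i}}{z_{v,\pi_{uv}(i)}}.
\]
\end{definition}

Again $B\le M$ on regular instances. A random partial coloring gives a vector solution with the same $M$ and $B$: take $z_{v,i}$ to be the indicator, in $L^2$, of the event that $v$ has color $i$.

Let $\psi(y)=y/(2-y)$. On $[0,1]$ this function is increasing, convex and $2$-Lipschitz.

\begin{theorem}\label{thm:round}
If a regular instance $G$ with $k\ge2$ colors has a vector solution with $B>0$, then
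\[
\val(G)\ge M\,\psi\Bigl(\frac{B\,\Gamma}{M}\Bigr)-\frac2{\sqrt\ell},\qquad\text{where }\ \Gamma=\gamma\Bigl(\frac{(\ell+1)(M-B)}{B}\Bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:gap}
For $\lambda,\xi>0$ there are $k_0,\Delta_0$ such that the following hold for $k\ge k_0$ and $\Delta\ge\Delta_0$.
\begin{enumerate}
\item[(a)] On $\Delta$-regular instances with $k$ colors, it is NP-hard to distinguish $\val(G)\ge1-\lambda/\ell-1/k$ from $\val(G)\le\gamma(\lambda)+\xi$.
\item[(b)] There is an instance $J$ on the clique $K_{\Delta+1}$, with $k$ colors, such that $\val(J)\le\xi$.
\end{enumerate}
\end{theorem}

We prove these three results in Sections~\ref{sec:entropy}, \ref{sec:round} and~\ref{sec:hard}. First we deduce the main theorems.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Write $c_+=e^{-(1-\eps)\lambda_+}$. Then $\lambda_+>0$ and $(1-\eps)\psi(\gamma(\lambda_+))=\delta$. Fix $L$ with $0<L<(1-\eps)\lambda_+$ and $e^{-L}\le(1+\eta)c_+$. By continuity there is $\xi>0$ such that $\beta=1-\eps-3\xi$ is positive and
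\begin{equation}\label{eq:slack}
\beta\,\psi\bigl(\gamma((L+3\xi)/\beta)\bigr)>\delta .
\end{equation}
Let $\Psi(G)$ be the maximum over vector solutions of
\[
\min\{B-(1-\eps),\ L-\ell(M-B)\}.
\]
This is a semidefinite program in the Gram matrix. The ellipsoid method~\cite{GLS} estimates it within $\xi/2$ in time $(nk)^{O(1)}$.\footnote{The feasible set is bounded. After deleting the entries that are forced to vanish, it contains a ball of radius $(nk)^{-O(1)}$ around the solution in which each vertex independently takes each color with probability $1/(2k)$.} The algorithm answers yes exactly when the estimate is at least $-2\xi$.

Since $fk\ge e^{-L}k^{\eps+8/\Delta}$, Theorem~\ref{thm:structure} gives $\Psi(G)\ge-\xi$ for a yes-instance. The algorithm then answers yes.

Conversely, suppose that it answers yes. Then some vector solution has $M\ge B\ge\beta$ and $\ell(M-B)\le L+3\xi$. It follows that
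\[
\frac BM\ge1-\frac{L+3\xi}{\beta\ell}\qquad\text{and}\qquad
\Gamma\ge\gamma\Bigl(\Bigl(1+\frac1\ell\Bigr)\frac{L+3\xi}{\beta}\Bigr).
\]
By Theorem~\ref{thm:round}, $\val(G)$ is at least the left side of~\eqref{eq:slack} minus an error that tends to zero as $k\to\infty$, uniformly in $G$. For large $k$ we get $\val(G)>\delta$, so $G$ is not a no-instance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Choose $\lambda>\gamma^{-1}(\delta/(1-\eps))$ with $e^{-(1-\eps)\lambda}>(1-\eta)c_-$. Then choose $\xi>0$ with $(1-\eps)\gamma(\lambda)+3\xi\le\delta$. Let $G$ and $J$ be as in Theorem~\ref{thm:gap}, and put $s=1-\lambda/\ell-1/k$. Fix a rational $\beta$ between $(1-\eps)/s$ and $(1-\eps)/s+1/k$. As $k\to\infty$,
\[
\beta=(1-\eps)(1+\lambda/\ell)+O(\ell^{-2}),
\]
so $\beta<1$ for large $k$.

Let $G'$ be a disjoint union of copies of $G$ and of $J$ in which the copies of $G$ hold exactly a $\beta$ fraction of the vertices. This instance is $\Delta$-regular and can be built in polynomial time. The copies of $G$ also hold a $\beta$ fraction of its edges.

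Suppose $\val(G)\ge s$. Color the copies of $G$ optimally and the copies of $J$ arbitrarily. This gives $k^{(1-\beta)|V(G')|}$ colorings of value at least $\beta s\ge1-\eps$. For large $k$,
\[
k^{1-\beta}=k^{\eps}e^{-(1-\eps)\lambda-o(1)}\ge fk,
\]
so $G'$ is a yes-instance. If instead $\val(G)\le\gamma(\lambda)+\xi$, then for large $k$
\[
\val(G')\le\beta(\gamma(\lambda)+\xi)+\xi\le(1-\eps)\gamma(\lambda)+3\xi\le\delta .\qedhere
\]
\end{proof}

\section{The entropy method}\label{sec:entropy}

We write $H$ for Shannon entropy and $h$ for the binary entropy function. We use Gibbs' inequality, $H(X)\le\EE\log(1/q(X))$ for any distribution $q$, and its conditional form. One consequence is that for $\theta\in(0,1)$ and $p\in[0,1]$,
\begin{equation}\label{eq:binary}
h(p)\le p\log(1/\theta)+\log(1+\theta)\le p\log(1/\theta)+\theta .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:structure}}

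The plan is to describe a good coloring economically. A vertex with many satisfied edges is cheap to describe, because its neighbors predict its color. We first make this precise.

Fix an order of $V$ and a coloring $\sigma$. Suppose that $v$ has $j$ earlier neighbors $u$, and that $i_a$ of them have $\pi_{uv}(\sigma_u)=a$. Define a distribution on $[k]$ by
\[
q_v(a)=\frac{i_a+1/k}{j+1}.
\]
It depends only on the order and on the colors of earlier vertices.

\begin{lemma}\label{lem:urn}
Suppose that $v$ has degree $\Delta$ and that $\sigma$ satisfies $d\ge1$ of the edges at $v$. For a uniformly random order,
\[
\EE\log\frac1{q_v(\sigma_v)}\le\log\frac\Delta d+\frac{\ell+\log(d+1)}{d+1}.
\]
\end{lemma}

\begin{proof}
The number $j$ is uniform on $\{0,\dots,\Delta\}$, and $i_{\sigma_v}$ is uniform on $\{0,\dots,d\}$. So the expectation is at most
\[
\frac{\log(\Delta+1)!}{\Delta+1}-\frac{\log(d!/k)}{d+1}
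=\frac{\log(\Delta+1)!}{\Delta+1}-\frac{\log(d+1)!}{d+1}+\frac{\ell+\log(d+1)}{d+1}.
\]
Since $(r+1)^r/r!=\prod_{i\le r}(1+1/i)^i\le e^r$, we have
\[
\frac{\log(r+1)!}{r+1}-\frac{\log r!}{r}=\frac{\log\bigl((r+1)^r/r!\bigr)}{r(r+1)}\le\frac1{r+1}\le\log\frac{r+1}{r}.
\]
Summing over $d+1\le r\le\Delta$ bounds the difference of the two factorial terms by $\log\frac{\Delta+1}{d+1}\le\log\frac\Delta d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $X$ be uniform among the colorings of value at least $1-\eps$. By hypothesis,
\begin{equation}\label{eq:hyp}
H(X)/n\ge\eps\ell+8\ell/\Delta-L .
\end{equation}
Put $\theta=\ell^{-2}$, and take $k$ large enough that $\theta<1/8$. Let $d_v$ be the number of edges at $v$ that $X$ satisfies. Partition $V$ into the random sets
\[
U=\{v:d_v\le\theta\Delta\},\qquad W=\{v:\theta\Delta<d_v<\Delta/8\},\qquad A=\{v:d_v\ge\Delta/8\}.
\]
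Our partial coloring is the restriction of $X$ to $A$. Let $M$ and $B$ be its parameters, and put $D=M-B\ge0$ and $P=\EE|W|/n$.

At most $\theta\Delta n+\Delta|W|/8$ satisfied edges have an end outside $A$. As $|E|=\Delta n/2$, this gives
\begin{equation}\label{eq:B}
B\ge1-\eps-2\theta-P/4 .
\end{equation}
Now count the pairs $(v,e)$ such that $v\in A$, the edge $e$ contains $v$, and $e$ is not satisfied by the partial coloring. Their expected number is $\Delta nM-2B|E|=\Delta nD$. Therefore
\begin{equation}\label{eq:D}
\EE\sum_{v\in A}(\Delta-d_v)\le\Delta nD\qquad\text{and}\qquad\EE\, e(A,V\setminus A)\le\Delta nD,
\end{equation}
where $e(A,V\setminus A)$ is the number of edges leaving $A$. We bound in turn the three terms on the right of
\[
H(X)\le H(W)+H(A)+H(X\mid A,W).
\]

\emph{The set $W$.} Subadditivity and~\eqref{eq:binary} give
\[
H(W)/n\le2P\log\ell+\theta .
\]

\emph{The set $A$.} Let $p_{uv}$ be the probability that exactly one of $u,v$ is in $A$. Apply the chain rule along a fixed order of $V$. A vertex $v$ that precedes all its neighbors contributes at most $\log2$. Any other vertex $v$ contributes at most $h(p_{uv})$, where $u$ is its first neighbor. In a random order, $v$ and each of its neighbors are equally likely to come first among these $\Delta+1$ vertices. Averaging over orders and using~\eqref{eq:binary} and~\eqref{eq:D}, we get
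\[
\frac{H(A)}n\le\frac1\Delta+\frac2{\Delta n}\sum_{uv\in E}h(p_{uv})\le\frac1\Delta+4D\log\ell+\theta .
\]

\emph{The coloring.} Condition on $A$ and $W$, and apply the chain rule and Gibbs' inequality along a fixed order. Use the uniform distribution for $v\in U$, and use $q_v$ for $v\notin U$. Then average over orders, for each outcome of $X$ separately. A vertex of $U$ contributes $\ell$. Every other vertex has $d_v\ge1$, so Lemma~\ref{lem:urn} applies. A vertex of $W$ contributes at most $2\log\ell+\ell/2+1$. For $v\in A$ we have $\log(\Delta/d_v)\le(\Delta-d_v)/d_v$, so $v$ contributes at most
\[
\frac{8(\Delta-d_v)}{\Delta}+\frac{8(\ell+\log(\Delta+1))}{\Delta}.
\]
With~\eqref{eq:D} this gives
\[
\frac{H(X\mid A,W)}n\le(1-M-P)\ell+P\Bigl(\frac\ell2+2\log\ell+1\Bigr)+8D+\frac{8(\ell+\log(\Delta+1))}{\Delta}.
\]

Add the three bounds. By~\eqref{eq:B} we have $1-M=1-B-D\le\eps+2\theta+P/4-D$. Substituting this and comparing with~\eqref{eq:hyp}, we find
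\[
D\,(\ell-4\log\ell-8)+P\Bigl(\frac\ell4-4\log\ell-1\Bigr)\le L+\frac2\ell+\frac2{\ell^2}+\frac{8\log(\Delta+1)+1}{\Delta}.
\]
For large $k$ both terms on the left are nonnegative. The right side is $L+o(1)$ as $\min\{k,\Delta\}\to\infty$. Hence $\ell D\le L+o(1)$ and $P\le o(1)$, and~\eqref{eq:B} gives $B\ge1-\eps-o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:empty}}

For part~(b), apply Theorem~\ref{thm:structure} with $L=-\log(1+\eta)$ and $\xi=|L|/2$. A yes-instance would give $0\le\ell(M-B)\le L+\xi<0$.

For part~(a), let $Z(G;w)$ be the sum over all colorings of $w$ raised to the number of satisfied edges. Let $Z_0(G;w)$ be the same sum when every permutation is the identity; this is the Potts partition function. As in~\cite{CDKPR}, we expand
\[
Z(G;w)=\sum_{F\subseteq E}(w-1)^{|F|}\,\#\{\sigma:\sigma\text{ satisfies every edge of }F\}.
\]
Each component of $(V,F)$ has at most $k$ satisfying colorings, and exactly $k$ in the identity case. So $Z(G;w)\le Z_0(G;w)$ for $w\ge1$. We use two known results.
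\begin{itemize}
\item For $w\ge1$ and $\Delta$-regular $G$, we have $Z_0(G;w)\le Z_0(K_{\Delta+1};w)^{n/(\Delta+1)}$~\cite[Theorem 1.14]{SSSZ}.
\item For $k\ge3$, every probability vector $x\in\RR^k$ satisfies $H(x)+\kappa\|x\|^2\le\ell+\kappa/k$. In other words, the uniform vector is optimal in the mean-field Potts model at its critical point~\cite[Theorem 2.1]{EW}.
\end{itemize}
Put $r=\Delta+1$ and $w=e^{2\kappa/r}$. The colorings of $K_r$ have at most $(r+1)^k$ different vectors $x$ of color frequencies. Each $x$ arises from at most $e^{rH(x)}$ colorings, and these have at most $r^2\|x\|^2/2$ monochromatic edges. Thus $Z_0(K_r;w)\le(r+1)^ke^{r(\ell+\kappa/k)}$.

On the other hand, a yes-instance has $Z(G;w)\ge(fk)^nw^{(1-\eps)\Delta n/2}$. Combining the bounds gives
\[
\log f\le-\kappa\Bigl(1-\eps-\frac1k\Bigr)+\frac{\kappa+k\log(\Delta+2)}{\Delta+1}.
\]
The last term is less than $\log(1+\eta)$ for $\Delta\ge\Delta_0(k,\eta)$, which contradicts the assumption on $f$.\qed

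\section{Gaussian rounding}\label{sec:round}

\subsection{Correlated Gaussian tails}

The next estimate is used both for the algorithm and for hardness. The integral formula in its proof is classical~\cite{Owen}.

\begin{lemma}\label{lem:wedge}
Let $g_1,g_2$ be jointly Gaussian standard variables with correlation $\rho\in[0,1]$, and put $a=(1-\rho)/(1+\rho)$. For $t>0$,
\[
\gamma\bigl((t^2+2)a\bigr)\le\Pr[g_2\ge t\mid g_1\ge t]\le\gamma(t^2a).
\]
\end{lemma}

\begin{proof}
Realize $g_1,g_2$ as projections of a standard planar Gaussian on two unit vectors at angle $\vartheta=\arccos\rho$. Its length exceeds $r$ with probability $e^{-r^2/2}$, and its direction is uniform and independent of its length. Measuring angles from the bisector, and then substituting $x=\tan\varphi$, we get
\[
\Pr[g_1\ge t,\ g_2\ge t]=\frac1\pi\int_{\vartheta/2}^{\pi/2}e^{-t^2/(2\cos^2\varphi)}\,d\varphi
=\frac{e^{-t^2/2}}\pi\int_{\sqrt a}^\infty\frac{e^{-t^2x^2/2}}{1+x^2}\,dx .
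\]
The case $a=0$ gives $\Pr[g_1\ge t]$. So the conditional probability is the mass of $[\sqrt a,\infty)$ under the probability density on $[0,\infty)$ proportional to $e^{-t^2x^2/2}/(1+x^2)$.

The ratio of this density to $e^{-t^2x^2/2}$ is decreasing, and its ratio to $e^{-(t^2+2)x^2/2}$ is increasing. A monotone likelihood ratio implies stochastic domination. Finally, the density proportional to $e^{-sx^2/2}$ gives $[\sqrt a,\infty)$ mass $\gamma(sa)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:round}}

Let $t=\sqrt{2\ell}$, and let $\alpha$ be the probability that a standard Gaussian exceeds $t$. The usual tail bound gives $k\alpha\le1/\sqrt{4\pi\ell}$.

In one \emph{round} we draw a standard Gaussian vector $g$ and an independent uniform $r\in(0,1]$. For each vertex $v$ we set
\[
S_v=\{i:\ \|z_{v,i}\|^2\ge r\ \text{ and }\ \ip g{z_{v,i}}\ge t\|z_{v,i}\|\}.
\]
Thus $\Pr[i\in S_v]=\alpha\|z_{v,i}\|^2$. We perform independent rounds. Each vertex $v$ takes the color $\min S_v$ in the first round in which $S_v$ is nonempty. Vertices with $m_v=0$ are colored arbitrarily.

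For an edge $e=uv$ put $m_e=(m_u+m_v)/2$. By regularity, the average of $m_e$ over the edges is $M$. Call a round \emph{good} for $e$ if $S_u=\{i\}$ and $S_v=\{\pi_{uv}(i)\}$ for some $i$. Write $\alpha p_e$ for the probability of this event, so that $p_e\le m_e$.

The probability that $S_u\cup S_v$ is nonempty is at most $\alpha(2m_e-p_e)$. The edge $e$ is satisfied if the first round in which this happens is good. When $m_e>0$, it is therefore satisfied with probability at least
\[
\frac{p_e}{2m_e-p_e}=\psi(p_e/m_e)\ge m_e\,\psi(p_e/m_e).
\]
Let $\bar p$ be the average of $p_e$ over the edges. Jensen's inequality with weights $m_e$ gives
\begin{equation}\label{eq:jensen}
\val(G)\ge M\,\psi(\bar p/M).
\end{equation}

It remains to bound $\bar p$. For $i\ne j$ the vectors $z_{u,i}$ and $z_{u,j}$ are orthogonal, so $\Pr[i,j\in S_u]\le\alpha^2\|z_{u,i}\|^2$. Summing over $i\neq j$ at both ends of $e$ gives
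\begin{equation}\label{eq:pe}
\alpha p_e\ge\sum_i\Pr[i\in S_u,\ \pi_{uv}(i)\in S_v]-2k\alpha^2m_e .
\end{equation}
Consider one term of this sum. Write $z=z_{u,i}$ and $z'=z_{v,\pi_{uv}(i)}$, and put $b=\ip z{z'}$ and $\mu=(\|z\|^2+\|z'\|^2)/2\ge b$. Suppose that $b>0$. The two Gaussian projections have correlation $\rho\ge b/\mu$, so
\[
\frac{1-\rho}{1+\rho}\le\frac{\mu-b}{\mu+b}\le\frac{\mu-b}{2b}.
\]
The condition on $r$ holds at both ends with probability $\min\{\|z\|^2,\|z'\|^2\}\ge b$. As $t^2+2=2(\ell+1)$, Lemma~\ref{lem:wedge} shows that the term is at least
\[
\alpha\, b\,\gamma\Bigl(\frac{(\ell+1)(\mu-b)}{b}\Bigr).
\]

The function $\gamma$ is decreasing and convex, since $\gamma'(\lambda)=-e^{-\lambda/2}/\sqrt{2\pi\lambda}$. Over all pairs $(e,i)$ with $b>0$, the numbers $b$ sum to $B|E|$, and the numbers $\mu-b$ sum to at most $(M-B)|E|$. So~\eqref{eq:pe} and Jensen's inequality with weights $b$ give
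\[
\bar p\ge B\Gamma-2k\alpha M .
\]
Since $\psi$ is increasing and $2$-Lipschitz and $M\le1$, inequality~\eqref{eq:jensen} now yields
\[
\val(G)\ge M\psi(B\Gamma/M)-4k\alpha\ge M\psi(B\Gamma/M)-2/\sqrt\ell .
\]
This proves the theorem.\qed

\section{Hardness on regular graphs}\label{sec:hard}

We start from the following consequence of the Unique Games Theorem.

\begin{lemma}[Khot, Kindler, Mossel and O'Donnell {\cite[Theorem 12]{KKMO}}, using \cite{MOO}]\label{lem:kkmo}
Fix $k\ge3$, $\rho\in(0,1)$ and $\zeta>0$. Let $g_1,g_2$ be standard Gaussians with correlation $\rho$, and define $t$ by $\Pr[g_1\ge t]=1/k$. For weighted systems of equations $x_u-x_v\equiv a\pmod k$, it is NP-hard to distinguish value at least $\rho+(1-\rho)/k-\zeta$ from value at most $\Pr[g_2\ge t\mid g_1\ge t]+\zeta$.
\end{lemma}

We need simple graphs of a prescribed degree. The next lemma provides them with no loss in completeness, and with a degree bound that does not depend on $k$. It is proved in Appendix~\ref{app}.

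\begin{lemma}\label{lem:regular}
For $\xi\in(0,1)$ there is $\Delta_0$ such that the following holds for every fixed $\Delta\ge\Delta_0$ and every $k$. An instance $G_0$ on a loopless multigraph can be transformed in polynomial time into an instance $G$ on a simple $\Delta$-regular graph, with the same colors, such that $\val(G_0)\le\val(G)\le\val(G_0)+\xi$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We may assume that $\xi<1$. For part~(a), apply Lemma~\ref{lem:kkmo} with $\rho=1-\lambda/\ell$ and $\zeta=1/(4k)$. As $k\to\infty$ we have $t^2=(2+o(1))\ell$. Hence Lemma~\ref{lem:wedge} gives
\[
\Pr[g_2\ge t\mid g_1\ge t]\le\gamma\Bigl(t^2\,\frac{1-\rho}{1+\rho}\Bigr)=\gamma(\lambda)+o(1).
\]

We first remove any equation with $u=v$. If $a=0$, we move it to two new variables. Otherwise we replace it by all $k$ possible equations on two new variables, sharing its weight equally. Together these changes increase the value by between $0$ and $1/k$.

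Next we remove the weights. If there are $m$ equations with weights $w_e$ summing to $1$, we take $\lfloor w_em/\zeta\rfloor$ parallel copies of equation $e$. This changes the value by at most $2\zeta$.

For large $k$, it is therefore NP-hard to distinguish value at least $1-\lambda/\ell-1/k$ from value at most $\gamma(\lambda)+\xi/2$ on loopless multigraphs. Lemma~\ref{lem:regular}, applied with $\xi/2$, completes the proof of~(a).

For part~(b), put independent uniform permutations on the $m=\binom{\Delta+1}2$ edges of $K_{\Delta+1}$. A fixed coloring satisfies each edge independently with probability $1/k$. So some coloring has value at least $\xi$ with probability at most $k^{\Delta+1}2^mk^{-\xi m}$. This is less than $1$ when $\Delta\ge4/\xi$ and $k>4^{1/\xi}$.
\end{proof}

\section{Conclusions}\label{sec:conc}

For large $k$ and $\Delta/\log k$, we have answered the threshold question of~\cite{CDKPR} on regular instances up to a factor of $4$ in $f$. Some condition on the degrees is needed. Adding isolated vertices to a Unique Games instance turns it into an equivalent instance of Count Unique Games, for any fixed $f<1$.

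\subsection{Dependence on the degree}

When $\Delta$ is much smaller than $\log k$, the factor $k^{8/\Delta}$ in Theorem~\ref{thm:alg} is large. Only the constant $8$ can be improved.

\begin{proposition}\label{prop:degree}
For $\eps,\delta>0$ with $1-\eps>\delta$ there are $c,k_0,\Delta_0>0$ such that, for $k\ge k_0$ and $\Delta\ge\Delta_0$, the problem $\CUG(f,k,\eps,\delta)$ is NP-hard on $\Delta$-regular instances whenever $0<f\le ck^{\eps-1+\delta/(4\Delta)}$.
\end{proposition}

\begin{proof}
Fix a rational $\nu\in[\delta/3,\delta/2]$. Put $\eps'=\eps/(1-\nu)$ and $\delta'=(\delta-\nu)/(1-\nu)$, so that $1-\eps'>\delta'>0$. By Theorem~\ref{thm:hard}, the problem $\CUG(c'k^{\eps'-1},k,\eps',\delta')$ is NP-hard on $\Delta$-regular instances for some $c'>0$ and all large $k$ and $\Delta$.

Take copies of such an instance together with copies of $K_{\Delta+1}$ carrying identity constraints, so that the cliques hold a $\nu$ fraction of the $n$ vertices. A no-instance gives value at most $\nu+(1-\nu)\delta'=\delta$. A yes-instance gives at least $(c'k^{\eps'})^{(1-\nu)n}k^{\nu n/(\Delta+1)}$ colorings of value at least $\nu+(1-\nu)(1-\eps')=1-\eps$. Since $\nu/(\Delta+1)\ge\delta/(4\Delta)$ for $\Delta\ge3$, we can take $c=(c')^{1-\nu}$.
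\end{proof}

\subsection{Potential barriers to improving Theorems~\ref{thm:alg} and~\ref{thm:hard}}

The entropy argument contributes nothing to the gap between $c_-$ and $c_+$. That gap is already present for ordinary Unique Games of value $1-\lambda/\log k$. There our rounding achieves $\psi(\gamma(\lambda))-o(1)$, while Theorem~\ref{thm:gap} shows hardness at $\gamma(\lambda)+o(1)$.

The hardness bound compares each color class with a halfspace separately. We expect that the exact constant requires the most noise-stable partition of Gaussian space into $k$ equal parts. This is the subject of the Standard Simplex Conjecture of Isaksson and Mossel~\cite{IM}; see Heilman~\cite{Heilman} for recent progress with three parts.

We also leave open the computational threshold for small $k$. For such $k$ we prove only the upper bound given by Theorem~\ref{thm:empty}(a).

\appendix
\section{Details for the proof of Theorem~\ref{thm:gap}}\label{app}

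We prove Lemma~\ref{lem:regular} in three steps. The first is the expander-based degree reduction of Moshkovitz and Raz~\cite{MR} and of Dinur and Harsha~\cite{DH}, applied at both ends of each edge.

Each step replaces every vertex by a set of copies. Giving each copy the color of its original shows that the value does not decrease, so we need only upper bounds. We identify colors with the standard basis vectors of $\RR^k$, on which the permutations act as isometries. For probability vectors $x_u$ on a loopless instance, the average of $\ip{\pi_ex_u}{x_v}$ over the edges $e=uv$ is the expected value of an independent random coloring. It is therefore at most the value of the instance.

\emph{Step 1: constant degree.} There is $d=d(\xi)$ such that, for every $r\ge1$, one can construct in time polynomial in $r$ a symmetric $r\times r$ matrix $Q$ of nonnegative integers with row sums $d$ and $\|Qy\|\le(\xi/8)d\|y\|$ for all $y\perp\mathbf1$. To obtain it, take a fixed power of the standard expanders of~\cite[Section 2]{Dinur}, with loops added.

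For each vertex $u$ of $G_0$, let $Q_u$ be such a matrix indexed by the set $E(u)$ of edges at $u$. The instance $G_1$ has a vertex $(u,a)$ for each $a\in E(u)$. For every edge $e=uv$ of $G_0$, join $(u,a)$ to $(v,b)$ by $Q_u(e,a)Q_v(e,b)$ edges with constraint $\pi_e$. The result is loopless and $d^2$-regular.

Given a coloring $(x_{u,a})$ of $G_1$, let $x_u$ be the mean of $x_{u,a}$ over $a$, and let $y_{u,e}=d^{-1}\sum_aQ_u(e,a)x_{u,a}$. The value of the coloring is the average of $\ip{\pi_ey_{u,e}}{y_{v,e}}$ over $e=uv$. The spectral bound gives
\[
\sum_{e\in E(u)}\|y_{u,e}-x_u\|^2\le(\xi/8)^2\sum_{a\in E(u)}\|x_{u,a}-x_u\|^2\le(\xi/8)^2|E(u)| .
\]
All these vectors have norm at most $1$. By Cauchy--Schwarz, replacing each $y_{u,e}$ by $x_u$ changes the average by at most $\xi/4$. Hence $\val(G_1)\le\val(G_0)+\xi/4$.

\emph{Step 2: no parallel edges.} Let $p$ be the largest prime that is at most $\Delta/d^2$. By the prime number theorem, for $\Delta\ge\Delta_0(\xi)$ we have $p\ge\max\{d^2,16/\xi^2\}$ and $d^2p\ge(1-\xi/2)\Delta$. Give each edge $e$ of $G_1$ a tag $s_e\in\FF_p$, with distinct tags on parallel edges.

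The instance $G_2$ has vertices $(u,a)$ for $u\in V(G_1)$ and $a\in\FF_p^2$. For each edge $e=uv$ of $G_1$, join $(u,a)$ to $(v,b)$ with constraint $\pi_e$ whenever
\[
a_2+b_2=a_1b_1+s_e .
\]
Each $e$ gives a $p$-regular bipartite graph, and distinct tags give edge-disjoint graphs. So $G_2$ is simple and $d^2p$-regular.

Let $T$ be the biadjacency matrix of one of these bipartite graphs. The $(a,a')$ entry of $TT^{\mathsf T}$ is $p$ if $a=a'$, is $1$ if $a_1\ne a_1'$, and is $0$ otherwise. The eigenvalues of $TT^{\mathsf T}$ on $\mathbf1^\perp$ are therefore $0$ and $p$.

Given a coloring $(x_{u,a})$ of $G_2$ with means $x_u$, the fraction of satisfied edges arising from $e=uv$ is
\[
p^{-3}\sum_{a,b}T(a,b)\ip{\pi_ex_{u,a}}{x_{v,b}}\le\ip{\pi_ex_u}{x_v}+p^{-3}\cdot\sqrt p\cdot p^2 .
\]
Hence $\val(G_2)\le\val(G_1)+p^{-1/2}\le\val(G_1)+\xi/4$.

\emph{Step 3: degree exactly $\Delta$.} Take $\Delta-d^2p+1$ disjoint copies of $G_2$. Join the copies of each vertex into a clique with identity constraints. The resulting instance $G$ is simple and $\Delta$-regular, and the new edges form at most a $\xi/2$ fraction of its edges. Thus $\val(G)\le\val(G_2)+\xi/2\le\val(G_0)+\xi$.\qed

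\end{document}
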